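# A density Corrádi–Hajnal theorem for the generalized triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized triangle is the 3-graph $F_5=\{123,124,345\}$. For every $t$, we determine asymptotically how many edges force $t$ vertex-disjoint copies of $F_5$ in an $n$-vertex 3-graph, and how many colors force a rainbow copy of $tF_5$. To our knowledge, this is the first solution of either problem over the whole range for a hypergraph of uniformity at least three and positive Turán density. There are three regimes, and in the last one the extremal density is not a polynomial in $t/n$. For $t\le 0.18n$ and large $n$, we determine both numbers exactly.

*Keywords:* anti-Ramsey problem, Corrádi–Hajnal Theorem, generalized triangle, hypergraph tiling, stability. *MSC2020:* 05C35, 05C65, 05D05.

## 1 Introduction

### 1.1 Definitions and main results

We identify an $r$-graph with its edge set, and write $tF$ for the union of $t$ vertex-disjoint copies of $F$. The *Turán number* $\mathrm{ex}(n,tF)$ is the largest size of an $n$-vertex $r$-graph containing no $tF$. The *anti-Ramsey number* $\mathrm{ar}(n,tF)$ is the least $N$ such that every edge-coloring of $K_n^r$ with at least $N$ colors has a *rainbow* $tF$, that is, one with no repeated color.

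**Problem 1.1** ([HLLYZ, DHLY]). Given an $r$-graph $F$, determine $\mathrm{ex}(n,tF)$ and $\mathrm{ar}(n,tF)$ for all $t\le n/v(F)$.

The two numbers are linked by the following inequalities from [DHLY]:
$$\mathrm{ex}(n,(t+1)F)+2\le \mathrm{ar}(n,(t+2)F)\le \mathrm{ex}(n,(t+2)F)+1. \tag{1}$$

For $F=K_3$ and large $n$, the Turán number is given by the density Corrádi–Hajnal theorem of Allen–Böttcher–Hladký–Piguet [ABHP15]. Deng–Hou–Hu–Liu [DHHL] conjectured the corresponding anti-Ramsey number and proved their conjecture for $t$ up to about $2n/9$. Hou–Hu–Liu–Zhang [HHLZ] found the asymptotic Turán number for $K_4$.

For 3-graphs, the Turán problem has been solved over the whole range for some 3-partite $F$. Examples are a single edge [F17] and, asymptotically, two edges sharing a pair [HSW]. For hypergraphs of positive Turán density, the results we know of concern $t\le cn$ with $c$ a small constant.

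We treat the generalized triangle $F_5$. Frankl–Füredi [FF] proved that for large $n$,
$$\mathrm{ex}(n,F_5)=s(n):=\lfloor \tfrac n3\rfloor\lfloor \tfrac{n+1}3\rfloor\lfloor \tfrac{n+2}3\rfloor .$$
Put
$$b(n,m)=\binom n3-\binom{n-m}3,\qquad e_1(n,t)=b(n,t)+s(n-t).$$
The closest earlier results are due to Hou–Li–Liu–Yuan–Zhang and Deng–Hou–Liu–Yang.

**Theorem 1.2** ([HLLYZ, DHLY]). There is $c>0$ such that, for large $n$ and $0\le t\le cn$,
$$\mathrm{ex}(n,(t+1)F_5)=e_1(n,t)\quad\text{and}\quad \mathrm{ar}(n,(t+2)F_5)=e_1(n,t)+2.$$

For $0\le u\le 0.11$, let
$$G(u)=\tfrac32\left((1-u)^2-\tfrac49u^2\right)^{3/2}-\tfrac12(1-u)^3+(1-u)u^2+\tfrac29u^3,$$
and define
$$g(\alpha)=\begin{cases}1-\frac79(1-\alpha)^3, & 0\le\alpha\le\alpha_1,\\ 1-(1-2\alpha)^3, & \alpha_1\le\alpha\le\alpha_2,\\ G(1-5\alpha), & \alpha_2\le\alpha\le \frac15.\end{cases}$$
Here $\alpha_1=0.0743\ldots$ and $\alpha_2=0.1808\ldots$ are the points where consecutive formulas agree.

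**Theorem 1.3.** Uniformly for $0\le t\le n/5-1$,
$$\mathrm{ex}(n,(t+1)F_5)=\big(g(t/n)+o(1)\big)\binom n3 .$$
The same formula holds for $\mathrm{ar}(n,(t+2)F_5)$ when $0\le t\le n/5-2$.

**Theorem 1.4.** For every $\varepsilon>0$, all sufficiently large $n$, and $0\le t\le(\alpha_2-\varepsilon)n$,
$$\begin{aligned}\mathrm{ex}(n,(t+1)F_5)&=\max\{e_1(n,t),\ b(n,2t+1)\},\\ \mathrm{ar}(n,(t+2)F_5)&=\max\{e_1(n,t),\ b(n,2t+2)\}+2.\end{aligned}$$

Theorem 1.4 includes the transition at $\alpha_1$. From the transition at $\alpha_2$ onwards, our result is only asymptotic.

### 1.2 Extremal constructions

Each of the following $n$-vertex 3-graphs is $(t+1)F_5$-free.

- $E_1(n,t)$ consists of all triples meeting a set $X$ of size $t$, together with a balanced complete 3-partite 3-graph on the other vertices. Every $F_5$ meets $X$.

- $E_2(n,t)$ consists of all triples meeting a set $X$ of size $2t+1$. Every $F_5$ has at least two vertices in $X$.

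- $E_3(n,t)$, for $t\ge\alpha_2n$, has a set $X$ of size $5t+4$, and its other vertices are split evenly into $V_1,V_2,V_3$. Put $u=1-5t/n$, and let $a$ be the smaller root of $a(1-u-a)=u^2/9$. Choose disjoint sets $A_1,A_2,A_3\subseteq X$ of size $\lfloor an\rfloor$. The edges are:
  - the triples in $X$ with at most one vertex in each $A_i$;
  - the triples with one vertex in each of $V_i\cup A_i$, $V_j$, $V_k$, where $\{i,j,k\}=\{1,2,3\}$.

To check $E_3$, suppose that $v_1v_2v_3$, $v_1v_2v_4$, $v_3v_4v_5$ are edges. If $\{v_1,v_2\}\not\subseteq X$, then $v_3,v_4$ lie in the same set $V_i\cup A_i$, and no edge contains both. So $v_1,v_2\in X$. No edge has exactly one vertex outside $X$, so the whole copy lies in $X$.

The limiting densities are the three formulas for $g$; for $E_3$, see Fact 2.1. The sets $A_i$ gain a term of order $u^4$ over the disjoint union of a clique and a 3-partite 3-graph.

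By (1), these constructions give all our lower bounds except $\mathrm{ar}(n,(t+2)F_5)\ge b(n,2t+2)+2$. For that bound, give distinct colors to the triples meeting a set $X$ of size $2t+2$, and one further color to all other triples. A rainbow $(t+2)F_5$ would need $2t+3$ vertices of $X$.

### 1.3 Setup

Let $H$ be a finite 3-graph with a probability measure $\mu$ on its vertices. Sets of pairs are measured as sets of ordered pairs under $\mu\times\mu$. Write $L(v)$ for the link graph of $v$, and put
$$d(v)=\mu(L(v)),\qquad p=\sum_v\mu_vd(v).$$

An *$F_5$-tuple* is a tuple $(v_1,\dots,v_5)$ with $v_1v_2v_3,\ v_1v_2v_4,\ v_3v_4v_5\in H$. We allow $v_5\in\{v_1,v_2\}$. A *cover* is a function $w:V(H)\to[0,1]$ giving every $F_5$-tuple total weight at least $1$, counted with multiplicity. Its *cost* is $\alpha=\sum_v\mu_vw_v$. The triple $(H,\mu,w)$ is *optimal* if $\mu$ is positive and $w$ has minimum cost.

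We use the following notation.

- $Z$ is the set of vertices of weight zero, and $z=\mu(Z)$.
- $\sigma$ is the minimum weight of an edge.
- $j$ is the largest number of positive-weight vertices in an edge of weight $\sigma$.
- $P(\theta)$ is the measure of all pairs of weight at least $\theta$, including diagonal pairs.

Set $g(\alpha)=1$ for $\alpha\ge1/5$. The main step is the following inequality.

**Theorem 1.5.** If $(H,\mu)$ has a cover of cost $\alpha$, then $p\le g(\alpha)$.

In an extremal counterexample, the degree of a vertex is an affine function of its weight. We compare this with the fact that the links of the vertices of a light edge can overlap only in heavy pairs.

**Organization of the paper.** Section 2 collects the tools. Section 3 treats the first two intervals, and Section 4 treats the third and proves Theorem 1.5. Section 5 deduces Theorems 1.3 and 1.4.

## 2 Preliminaries

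For $0\le u\le0.11$, $x=1-u$ and $0\le c\le u^2/2$, let $a(c)$ be the smaller root of $a(x-a)=c$, and let
$$\varphi(c)=\max_{0\le a\le x}\,(6ca-3xa^2+2a^3).$$

**Fact 2.1.** We have $\varphi'(c)=6a(c)$ and $0\le\varphi(c)\le3.5c^2$. Moreover,
$$G(u)=x^3+\tfrac29u^3+3\varphi(u^2/9),\qquad -3x^2\le G'(u)\le-3x^2+u^2.$$

*Proof.* The cubic is negative at $a=x$, so its maximum is at $a=a(c)$. This gives $\varphi'=6a$ and $\varphi=3xa^2-4a^3$. Since $a\le 2c/x<0.014$ and $a=c/(x-a)$, we get $\varphi\le3.5c^2$. Substituting $a=(x-\sqrt{x^2-4c})/2$ gives the formula for $G$. Finally,
$$G'(u)=-3x^2+\tfrac23u^2+4ua+9a^2,\qquad\text{where } a=a(u^2/9)\le u^2/4. \qquad\square$$

Evaluating the formulas for $g$ gives
$$0.0743<\alpha_1<0.0744,\qquad 0.18088<\alpha_2<0.1809,\qquad 0.74<g(\alpha_2)<0.7401. \tag{2}$$

Let $K(\alpha)=[g'_-(\alpha)/3,\ g'_+(\alpha)/3]$, with $K(0)=\{7/9\}$. On the three intervals, $g'/3$ equals $\frac79(1-\alpha)^2$, $2(1-2\alpha)^2$, and a number in $(4,\,5(5\alpha)^2]$, respectively. In particular, $g$ is strictly increasing on $[0,1/5]$, and $g'$ jumps upwards at $\alpha_1$ and $\alpha_2$.

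**Lemma 2.2.** An optimal triple has $z\ge1-5\alpha$. Suppose also that $\sigma<1/2$, and put $\theta=1-\sigma$ and $q=\mu(w=\theta)$. Then all weights are at most $\theta$, and
$$q\le\alpha,\qquad \mu(0<w<\theta)\le5(\alpha-q)+jq.$$

*Proof.* By linear programming duality and complementary slackness, there is a measure of total mass $\alpha$ on the $F_5$-tuples of weight exactly $1$ that puts load $\mu_v$ on every $v\notin Z$. Hence $1-z\le5\alpha$.

Each position of a tuple is avoided by one of its three edges, so each entry of these tuples has weight at most $\theta$. If equality holds, the other four entries are an edge of weight $\sigma$ and a vertex of $Z$. Tuples of this kind therefore have total mass $q$, and each has at most $j$ entries with weight in $(0,\theta)$. The other tuples have total mass $\alpha-q$. $\square$

Put $\Psi(\nu,y)=\max\{4\nu^2,\ 2\nu y-\nu^2\}$. The first assertion below is a form of the Hoeffding–Shrikhande inequality [HS], the fractional counterpart of the Erdős–Gallai matching theorem.

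**Lemma 2.3.** If $\mu(Y)\le y$ and $\sum_{v\in Y}\mu_vw_v\le\theta\nu$, then the pairs in $Y^2$ of weight at least $\theta$ have measure at most $\Psi(\nu,y)$.

In an optimal triple whose weights are all less than $\theta$ and at most $W$, the following hold.

(a) $P(\theta)\le25\alpha^2$. If $\theta\le1/2$ or $\theta\ge5W/3$, then $P(\theta)\le4\alpha^2/\theta^2$.

(b) If $1/2\le\theta\le1$, then $P(\theta)\le\alpha^2h(\theta)\le\alpha^2(23-14\theta)$, where $h(\theta)=10/\theta-1/\theta^2$.

(c) If $W<\theta$, then $P(\theta)\le\alpha^2/(W(\theta-W))$.

*Proof.* Choose $\tau\in(0,1/2)$ uniformly. Let $S$ and $T$ be the subsets of $Y$ on which $w/\theta\ge1-\tau$ and $\tau\le w/\theta<1-\tau$, respectively. The mean of $\mu(S)+\mu(T)/2$ is at most $\nu$, so fix $\tau$ for which this quantity is at most $\nu$.

Every pair in question meets $S$ or lies in $T^2$. With $s=\mu(S)$, their measure is at most $2sy-s^2+4(\nu-s)^2$. This is convex in $s\in[0,\nu]$, which proves the first assertion.

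If all weights are less than $\theta$, then pairs of weight at least $\theta$ avoid $Z$. So $P(\theta)\le 25\alpha^2$ and $P(\theta)\le\Psi(\alpha/\theta,5\alpha)$. If $\theta\ge5W/3$, these pairs lie in $\{w\ge2\theta/5\}$, which has measure at most $5\alpha/(2\theta)$. This gives (a) and (b), since $h$ is convex on $[1/2,1]$.

For (c), a pair $ab$ of weight at least $\theta$ has $w_aw_b\ge W(\theta-W)$. Apply Markov's inequality. $\square$

The use of three links and of the Fano plane in the next lemma comes from Keevash–Mubayi [KM]. The graph inequality in part (c) is a weighted form of a case of the theorem in [ABHP14].

**Lemma 2.4.**

(a) If an edge $e$ has weight $1-\theta$, then every pair lying in the links of two vertices of $e$ has weight at least $\theta$. Thus, for distinct $a,b\in e$,
$$d(a)+d(b)\le1+P(\theta),\qquad \sum_{v\in e}d(v)\le1+2P(\theta).$$

(b) Let $\sigma<1/2$ and $\theta=1-\sigma$. Put $c=1/3$, $1/2$, $1$ according as $j=0$, $j=1$, $j\ge2$. Then some edge $e$ of weight $\sigma$ satisfies
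$$\sum_{v\in e}(1-d(v))\ge2-2P(\theta)+cz^2.$$

(c) If, in (b), $j\le1$ and $z\ge1/2$, then two vertices of $Z$ have degree sum at most $\frac12+P(1)+P(\theta)$.

*Proof.* (a) Such a pair forms an $F_5$-tuple with $e$.

(b) By (a), it suffices to find an edge of weight $\sigma$ whose three links together cover measure at most $(1-c)z^2$ of $Z^2$.

If $j\ge2$, take such an edge with at least two positive-weight vertices. Each of its vertices has weight less than $\sigma$, so their links miss $Z^2$.

If $j=1$, only the link of the positive-weight vertex can meet $Z^2$. A triangle there would give an $F_5$-tuple of weight $2\sigma<1$. So the weighted Mantel theorem applies.

If $j=0$, take an edge of $H[Z]$, a 3-graph with no $F_5$-tuple. Its three links in $Z$ are disjoint, and every triangle of their union uses all three links. If the union is $K_4$-free, its measure is at most $2z^2/3$. Otherwise a $K_4$ and the chosen edge span a Fano plane in $H[Z]$. The seven links of its vertices are pairwise disjoint in $Z^2$. By averaging, the three links of some line cover at most $3z^2/7$ of $Z^2$.

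(c) Take $a,b\in Z$ in an edge of weight $\sigma$. A triangle of $L(a)\cup L(b)$ has two sides in the same link, so it has weight at least $1$. Deleting the pairs of weight at least $1$ from this union therefore leaves a graph $\Gamma$ with no triangle meeting $Z$. By (a), it suffices to show that $\mu(\Gamma)\le1/2$.

The measure of $\Gamma$ changes linearly when mass moves between nonadjacent vertices. We may thus assume that the mass of $Z$ lies on a clique, which has at most two vertices. This clique and its neighbors outside $Z$ induce a bipartite graph. If the other vertices have measure $\rho$, the nonadjacent pairs have measure at least $(1-\rho)^2/2+2z\rho\ge1/2$. $\square$

**Lemma 2.5.** Fix $H$, a probability measure $\mu^0$, and $\varepsilon\ge0$. Let $(\mu,w)$ maximize
$$p-g(\alpha)-\varepsilon\|\mu-\mu^0\|_1$$
over all probability measures and covers, and suppose that $\alpha<1/5$. After the vertices of measure zero are deleted, the triple is optimal, and some $\kappa\in K(\alpha)$ satisfies
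$$d(v)\ge p+\kappa(w_v-\alpha)-\varepsilon\qquad\text{for all }v.$$

*Proof.* Optimality holds because $g$ is strictly increasing and the deleted vertices can be given weight $1$ at no cost.

Perturb $\mu$ in a direction $\xi$ with $\sum_v\xi_v=0$ and $\|\xi\|_1\le1$. Maximality gives
$$\min_{\kappa\in K(\alpha)}3\sum_v\xi_v\,(d(v)-\kappa w_v)\le\varepsilon.$$
By the minimax theorem, one $\kappa$ works for all $\xi$. So the values $d(v)-\kappa w_v$ differ by at most $\varepsilon$. Their mean is $p-\kappa\alpha$. $\square$

Section 5 also uses the following known results.

**Theorem 2.6** (Kahn [K]). For all $k$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If a $k$-graph has a fractional matching of size $T$ that puts total weight at most $\delta$ on the edges containing any given pair, then it has a matching of size at least $(1-\varepsilon)T$.

**Theorem 2.7** (Frankl [F17]; Frankl–Kupavskii [FK]). Let $m\ge1$ and $n\ge10m$. An $n$-vertex 3-graph without $m$ disjoint edges has at most $b(n,m-1)$ edges. If $m\ge2$, every coloring of $K_n^3$ with at least $b(n,m-2)+2$ colors has a rainbow matching of size $m$.

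The coloring statement is proved in [FK] for $m\ge3$. For $m=2$ it follows from the connectivity of the Kneser graph.

## 3 A stability result

Given $\alpha$ and $\kappa\in K(\alpha)$, put
$$f=1-g(\alpha),\qquad W=\alpha+f/\kappa,\qquad M=\kappa W=\frac{fW}{W-\alpha}.$$

**Theorem 3.1.** Let $0<\alpha\le\alpha_2$, and let $\kappa\in K(\alpha)$ satisfy $\kappa\le2(1-2\alpha)^2$. Consider a sequence of optimal triples whose costs tend to $\alpha$, and in which, uniformly in $v$,
$$d(v)\ge g(\alpha)+\kappa(w_v-\alpha)-o(1). \tag{3}$$
Then one of the following holds along a subsequence.

(i) $W=1$ and $\mu(w=1)\to\alpha$.

(ii) $W=1/2$ and $\mu(w\ge\theta_n)\to2\alpha$ for some $\theta_n\to1/2$.

*Proof.* We have $W=1$ if $\alpha<\alpha_1$, $W\in[1/2,1]$ if $\alpha=\alpha_1$, and $W=1/2$ if $\alpha>\alpha_1$. Also $M\le(1-2\alpha)^2$, with equality exactly when $W=1/2$. Condition (3) reads
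$$1-d(v)\le M-\kappa w_v+o(1),$$
so all weights are at most $W+o(1)$.

Pass to a subsequence on which $j$ is constant and all bounded parameters below converge. We use the same letters for their limits.

**Case 1: $\sigma\ge1/2$.** Let $\theta_n$ be the smaller of $1/2$ and the minimum edge weight of the $n$th triple. Put $q=\lim\mu(w\ge\theta_n)$ and $\nu=2\alpha-q\ge0$.

The link of a vertex of $Z$ consists of pairs of weight at least $\theta_n$. Each such pair meets $\{w\ge\theta_n\}$ or lies in $\{0<w<\theta_n\}$. Lemmas 2.2 and 2.3 give
$$2q-q^2+\Psi(\nu,5\alpha-q)\ \ge\ 1-M\ \ge\ 1-(1-2\alpha)^2\ =\ 2q-q^2+2\nu(1-q)-\nu^2.$$
Since $5\alpha<1$ and $5\nu<2(1-q)$, this forces $\nu=0$ and $M=(1-2\alpha)^2$. So (ii) holds.

**Case 2: $\sigma<1/2$.** Suppose that (i) fails. Put $\theta=1-\sigma$ and
$$R=3M-\kappa\sigma=3f+\kappa(3\alpha-\sigma).$$
By Lemma 2.4(b),
$$R\ge2-2P(\theta)+cz^2. \tag{4}$$

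**Claim 3.2.** If $\alpha\le\alpha_1$, then $R>\frac73(1-\alpha)^2$.

*Proof.* Take $q$ from Lemma 2.2 and put $s=\alpha-q$. As in Case 1,
$$P(\theta)\le2q-q^2+\Psi(\alpha/\theta-q,\ 5s+jq),\qquad z\ge1-5s-(j+1)q.$$

If $j=0$, then $\theta=1$, and (4) gives
$$R\ge2(1-\alpha+s)^2-18s^2+\tfrac13(1-\alpha-4s)^2=\tfrac73(1-\alpha)^2+\tfrac43s(1-\alpha-8s).$$
If $s=0$, then vertices of weight $1$ have measure tending to $\alpha$, so $W=1$ and (i) holds. Hence $s>0$, and the last term is positive.

If $j=1$, then $\alpha/\theta-q\le2\alpha-q$ and $5s+q\le\frac52(2\alpha-q)$. Thus
$$R\ge2(1-q)^2-8(2\alpha-q)^2+\tfrac12(1-5\alpha+3q)^2.$$
The right side is concave in $q$. At $q=0$ and $q=\alpha$ it exceeds $\frac73(1-\alpha)^2$ by
$$\tfrac16(1-2\alpha-131\alpha^2)>0\quad\text{and}\quad\tfrac16(1-8\alpha-38\alpha^2)>0,$$
respectively.

If $j\ge2$, then
$$R\ge2(1-q)^2-32\alpha^2+(1-5\alpha+q)^2.$$
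The right side decreases on $[0,\alpha]$. At $q=\alpha$ its excess is $\frac13(2-22\alpha-49\alpha^2)>0$. $\square$

We next show that
$$\alpha\ge\alpha_1,\qquad W<\theta,\qquad R\le(1-2\alpha)^2(3-2\sigma). \tag{5}$$
This is immediate if $\alpha>\alpha_1$, so let $\alpha\le\alpha_1$. If $W\ge\theta$, then
$$R\le \frac{f(4W-1)}{W-\alpha}\le\frac{3f}{1-\alpha}=\tfrac73(1-\alpha)^2,$$
contrary to Claim 3.2. Hence $W<\theta\le1$, so $\alpha=\alpha_1$. Also $R>3f$ gives $\sigma<3\alpha$, and then $\kappa\le2(1-2\alpha)^2$ gives the last part of (5).

By (4), (5) and Lemma 2.3(b),
$$\Delta_c(\sigma):=2-2\alpha^2(9+14\sigma)+c(1-5\alpha)^2-(1-2\alpha)^2(3-2\sigma)\le0.$$
This function is linear in $\sigma$, and $\Delta_c(1/2)=c(1-5\alpha)^2+8\alpha(1-5\alpha)>0$. We draw three conclusions.

- Since $\Delta_1(0)=2\alpha-5\alpha^2>0$, we have $j\le1$.
- Suppose $j=1$. We have $\Delta_{1/2}(1/16)=-\frac38+\frac{13}2\alpha-\frac{75}4\alpha^2>0$ on $[\alpha_1,\alpha_2]$, so $\sigma<1/16$. Also $\Delta_{1/2}(0)=-\frac12+7\alpha-\frac{35}2\alpha^2>0$ on $[0.1,\alpha_2]$, so $\alpha<0.1$.
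- Suppose $j=0$ and $\alpha\ge0.1$. Then $\sigma=0$, $W=1/2$, and $P(1)\le4\alpha^2$ by Lemma 2.3(c). So (4) gives $R>2-8\alpha^2\ge3(1-2\alpha)^2$, contrary to (5).

Thus $j\le1$, $\sigma<1/16$ and $\alpha<0.1$. In particular $z>1/2$, and Lemma 2.4(c) gives
$$\tfrac32-2M\le P(1)+P(\theta). \tag{6}$$

If $W\ge2/3$, then $\alpha=\alpha_1$ and $M<0.695$. The left side of (6) exceeds $0.11$. By Lemma 2.3(b), the right side is at most $19\alpha^2<0.106$, a contradiction.

If $W\le2/3$, then (6) and Lemma 2.3(c) give
$$\frac32-\frac{2fW}{W-\alpha}\le\frac{\alpha^2}{W(1-W)}+\frac{\alpha^2}{W(\frac{15}{16}-W)}. \tag{7}$$
At $W=1/2$ this says $8\alpha-\frac{116}7\alpha^2\le\frac12$, which is false on $[0.0743,0.1]$. So $\alpha=\alpha_1$. Then (7) also fails at $W=2/3$, where its right side is less than $11\alpha^2$. The left side is concave in $W$ and the right side is convex. Hence (7) fails throughout $[1/2,2/3]$, a contradiction. $\square$

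## 4 The third interval

We first solve the problem that produces $G$. The reduction to partial Steiner systems follows Sidorenko [S].

**Lemma 4.1.** Let $V(H)=U\cup X$ be a partition with $\mu(U)=u\le0.11$. Suppose that no edge has exactly one vertex in $U$, and that no $F_5$-tuple meets $U$. Then $p\le G(u)$.

*Proof.* Assume $u>0$ and put $x=1-u$. Redistribute the mass of $U$ so as to maximize $p$, using a support of minimum size. Delete the rest of $U$, and write $U=[k]$. By linearity and minimality, any two vertices of $U$ lie in a common edge, so their links are disjoint. By maximality, all vertices of $U$ have the same degree $\delta$.

Let $A_{il}=\{v\in X: ilv\in H\}$. Since no $F_5$-tuple meets $U$, no edge contains two vertices of $A_{il}$. If $\mu(A_{il})=a$, this excludes ordered triples of measure $3xa^2-2a^3$ from $X^3$. Also $A_{il}\cap A_{im}=\emptyset$ for $l\ne m$, and every pair of $U$ lies in at most one edge of $H[U]$.

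**Case 1: $k\le3$.** The sets $A_{il}$ are disjoint, and hence so are the excluded sets of triples. Allowing zero masses, we get
$$p\le x^3+Q,\qquad Q=6\mu_1\mu_2\mu_3+\varphi(\mu_1\mu_2)+\varphi(\mu_1\mu_3)+\varphi(\mu_2\mu_3).$$
If some $\mu_i=0$, then $Q\le\varphi(u^2/4)<\frac29u^3$. So $Q$ is maximized at an interior point of the simplex $\mu_1+\mu_2+\mu_3=u$. By the mean value theorem, for some $\xi\in[0,u^2/4]$,
$$\partial_1Q-\partial_2Q=6(\mu_2-\mu_1)\big(\mu_3+a(\mu_1\mu_2)-\mu_3^2a'(\xi)\big).$$
The last factor is positive, since $a'(\xi)=(x^2-4\xi)^{-1/2}<2$. So the maximum is at $\mu_1=\mu_2=\mu_3$, where $x^3+Q=G(u)$.

**Case 2: $k\ge4$.** We claim that some link in $H[U]$ has measure at most $u^2/8$. We may assume that none of these links is empty, which excludes $k=4$.

- If $k=5$, the edges are $123$ and $145$, up to labeling. The links of $2,3,4,5$ have total measure $2\mu_1(u-\mu_1)\le u^2/2$.
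- If $k=6$, the union of the links has maximum degree at most $4$ and decomposes into triangles. A $K_5$ would be a component with ten edges, which is impossible. So the six links have total measure at most $3u^2/4$.
- If $k\ge7$, the average measure is at most $(k-1)u^2/k^2<u^2/8$.

This proves the claim. With $a=\max\mu(A_{il})$, it follows that $\delta\le u^2/8+2ua$.

Let $p_i$ be the contribution to $p$ of the edges with $i$ vertices in $U$. Then
$$u\delta=p_3+\tfrac23p_2,\qquad p_2\le3u^2a,\qquad p_0\le x^3-3xa^2+2a^3.$$
Therefore
$$p\le x^3+\tfrac18u^3+\varphi(u^2/2)\le x^3+\tfrac18u^3+\tfrac78u^4<x^3+\tfrac29u^3\le G(u). \qquad\square$$

*Proof of Theorem 1.5.* Suppose that the theorem fails for $H$, and apply Lemma 2.5 with $\varepsilon=0$. Write $g=g(\alpha)$. We obtain an optimal triple with $\alpha<1/5$, $p>g$, and
$$d(v)>g+\kappa(w_v-\alpha)\qquad\text{for all }v. \tag{8}$$
In particular, all weights are strictly less than $W=\alpha+f/\kappa$.

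If $\alpha=0$, then all degrees exceed $2/9$, contrary to Lemma 2.4(b). If $0<\alpha\le\alpha_2$ and $\kappa\le2(1-2\alpha)^2$, apply Theorem 3.1 to the constant sequence. It gives a vertex of weight at least $W$, a contradiction. Hence $\alpha\ge\alpha_2$ and $\kappa>2(1-2\alpha)^2$.

Fix $v_0\in Z$, and put $\delta=g-\kappa\alpha$, so that $d(v_0)>\delta$.

**Claim 4.2.** $\kappa>2$.

*Proof.* Otherwise $\alpha=\alpha_2$. By (2),
$$\delta>0.378,\qquad 0.31<W<1/2,\qquad \alpha^2<0.03273.$$
Take a lightest edge through $v_0$, and let $s=1-\theta$ be its weight.

Suppose first that $\theta\ge1/2$. By (8) and Lemma 2.4(a),
$$2P(\theta)>T(\theta):=3g-1+\kappa(1-3\alpha-\theta)\ge3\delta-1>0.$$
In particular $\theta<2W$. Put $B(\theta)=2\alpha^2(23-14\theta)$, and note that $B(\theta)\ge8\alpha^2/\theta^2$ on $[1/2,1]$. From (2) we get
$$\begin{aligned}
T(1/2)&>1.13>B(1/2),\\
T(5W/3)&>0.786+0.155\kappa>1.23-0.396/\kappa>B(5W/3),\\
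T(2W)&>0.7>2\alpha^2/W^2.
\end{aligned}$$
The middle step of the second line is the AM–GM inequality. Thus $T>B$ on $[1/2,5W/3]$, and by convexity $T(\theta)>8\alpha^2/\theta^2$ on $[5W/3,2W]$. This contradicts Lemma 2.3(a) or (b).

So $s>1/2$. We have $\delta<d(v_0)\le P(s)\le\alpha^2h(s)$, which gives
$$\kappa>\frac{0.74-0.03273\,h(s)}{0.1809}.$$
The right side is increasing and concave in $s$. It exceeds $1.19$ at $s=0.5$ and $1.57$ at $s=0.6$.

If $s\ge0.6$, then $W<0.36$, so $s\ge5W/3$. Lemma 2.3(a) now gives $\delta<4\alpha^2/s^2<0.364$, a contradiction.

Otherwise $s=1/2+\eta$ with $0<\eta<0.1$. Then $\kappa>1.19+3.8\eta$ and $W<0.4<\theta$. Apply Lemma 2.4(a) to the two vertices of the edge other than $v_0$. By Lemma 2.3(a) and convexity,
$$0.48+(1.19+3.8\eta)(0.138+\eta)<2g-1+\kappa(s-2\alpha)<P(\theta)\le\frac{4\alpha^2}{\theta^2}\le0.524+2.95\eta.$$
Hence $0.12-1.24\eta+3.8\eta^2<0$. This is impossible, as the discriminant is negative. $\square$

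Put $x=5\alpha\in(0.904,1)$. By Fact 2.1, $g\ge x^3\ge\kappa\alpha$. We need the following five inequalities. Each holds at $x=0.904$, and in each the left side minus the right side increases on $[0.904,1]$.
$$2x^3>0.8x+0.75, \tag{9}$$
$$3x^3-1.5+1.2(1-x)>x^2, \tag{10}$$
$$5x^3-3.5+4(1-x)>x^6, \tag{11}$$
$$\tfrac{14}3x^3-\tfrac76-\tfrac{28}{15}x>0.64x^2, \tag{12}$$
$$5x^3+3.7(1-x)>4. \tag{13}$$

Define
$$\omega=\alpha+\frac{1/2-g}{\kappa},\qquad U=\{w\le\omega\},\qquad X=V(H)\setminus U.$$
By (8), all vertices of $X$ have degree greater than $1/2$. We have $\kappa\alpha>g-1/2$, since $\kappa>2$ at $\alpha_2$ and $\kappa>4$ beyond it. So $\omega>0$, and $u:=\mu(U)\ge z\ge1-x$. By (9),
$$\omega+3W=0.8x+\frac{3.5-4g}{\kappa}<1. \tag{14}$$

**Claim 4.3.** No edge has exactly one vertex in $U$.

*Proof.* Suppose that such an edge exists, and let its weight be $1-\theta$. By (14), $\theta>W$. Apply Lemma 2.4(a) to its two vertices in $X$. This gives $P(\theta)>0$, so $\theta<2W$. With (8), it also gives
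$$P(\theta)>D(\theta):=3g-\tfrac32+\kappa(1-3\alpha-\theta).$$
By (10) and (12),
$$D(2/5)>25\alpha^2,\qquad D(5W/3)=\tfrac{14}3g-\tfrac{19}6+\kappa\left(1-\tfrac{14}3\alpha\right)>16\alpha^2.$$

We also have
$$D(2W)=5g-3.5+\kappa(1-x)>(\alpha/W)^2.$$
For $\kappa\ge4$, this follows from (11) and $\alpha/W=\kappa\alpha/(\kappa\alpha+f)\le g$, since $5g-g^2$ increases with $g$. For $\kappa<4$ we have $\alpha=\alpha_2$. The inequality $y^2(1-y)\le4/27$ with $y=\alpha/W$ then gives
$$(\alpha/W)^2\le\tfrac4{27}(1+\kappa\alpha/f)<0.149+0.104\kappa<0.2+0.095\kappa<D(2W).$$

Now apply Lemma 2.3. If $\theta\le2/5$, then $P(\theta)\le25\alpha^2<D(\theta)$. If $1/2<\theta<5W/3$, then $P(\theta)\le16\alpha^2<D(\theta)$. In every other case $P(\theta)\le4\alpha^2/\theta^2<D(\theta)$, by convexity on $[2/5,2W]$. Each case is a contradiction. $\square$

From $\alpha\le u\omega+(1-u)W$ we get $u\le2f<0.52$. Claim 4.3 gives $3u(1-u)^2\le1-p<0.26$. Together these imply $u<0.11$.

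For $v\in U$, let $N=\{a: v_0va\in H\}$. By (14), no edge contains two vertices of $N$. If $N$ contains a vertex $a\in X$, then $1/2<d(a)\le(1-\mu(N))^2$. Otherwise $\mu(N)\le u$. In both cases $\mu(N)<0.3$.

Every pair of $L(v_0)$ meets $U$, so $\delta<d(v_0)\le0.6u<0.066$. Therefore
$$\kappa=\frac{g-\delta}{\alpha}>5x^2-\frac{0.33}{x}>3.7.$$
By (13), $2\omega+3W=x+(4-5g)/\kappa<1$.

By Claim 4.3, an $F_5$-tuple meeting $U$ would have two entries in $U$, and hence weight less than $1$. So no $F_5$-tuple meets $U$. Since $G$ is decreasing, Lemma 4.1 gives $p\le G(u)\le G(1-x)=g$, a contradiction. $\square$

## 5 Proofs of Theorems 1.3 and 1.4

An unweighted 3-graph carries the uniform measure. Its *degree distribution* is the law of $d(v)$ for a random vertex $v$; the mean of this law is $p$. The passage through random subsets and fractional covers below follows the approach of [AFHRRS].

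**Lemma 5.1.** Let $H_n$ be $n$-vertex 3-graphs with at most $(\alpha+o(1))n$ disjoint copies of $F_5$. Then there are 3-graphs $H_n'$ with covers of cost at most $\alpha+o(1)$ such that the degree distributions of $H_n$ and $H_n'$ are at Lévy distance $o(1)$.

*Proof.* Let $S$ be a uniformly random set of $m=\lfloor\sqrt n\rfloor$ vertices. Let $\lambda_S$ be a maximum fractional matching in the 5-graph formed by the vertex sets of the copies of $F_5$ in $H_n[S]$.

The average $\frac nm\mathbb E\lambda_S$ is a fractional matching that puts weight at most $m/n$ on each pair. By Theorem 2.6, the expected size of $\lambda_S$ is at most $(\alpha+o(1))m$. By Chebyshev's inequality, the degree distributions of $H_n[S]$ and $H_n$ are at distance $o(1)$ with probability $1-o(1)$. Fix $S$ for which this holds and $\lambda_S$ has size at most $(\alpha+o(1))m$.

Duality gives $w:S\to[0,1]$ of cost at most $\alpha+o(1)$ under which every copy of $F_5$ has weight at least $1$. For every pair in $S$, mark the two edges containing it whose third vertices are lightest, or all such edges if there are fewer than two. Delete the marked edges to obtain $H_n'$. Only $O(m^2)$ edges are deleted.

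It remains to check that $w$ is a cover of $H_n'$. Consider an $F_5$-tuple with $v_5\in\{v_1,v_2\}$. Of the two third vertices marked for $v_3v_4$, at least one lies outside $\{v_1,v_2\}$. Replacing $v_5$ by it gives a copy of $F_5$ in $H_n[S]$ of no greater weight. $\square$

*Proof of Theorem 1.3.* It suffices to consider sequences with $t/n\to\alpha$. Lemma 5.1 and Theorem 1.5 give the upper bound for the Turán number, and Section 1.2 gives the lower bound. The anti-Ramsey statement follows from (1). $\square$

**Lemma 5.2.** Suppose in Lemma 5.1 that $0<\alpha<\alpha_2$ and that $H_n$ has density at least $g(\alpha)-o(1)$. Then, along a subsequence, there are partitions $V(H_n)=X\cup Y$ such that $d(v)=1-o(1)$ uniformly on $X$, and one of the following holds.

(i) $\alpha\le\alpha_1$, $|X|=(\alpha+o(1))n$, and all but $o(n)$ vertices of $Y$ lie in $(\frac29+o(1))\binom{|Y|}2$ edges of $H_n[Y]$.

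(ii) $\alpha\ge\alpha_1$, $|X|=(2\alpha+o(1))n$, and $|H_n[Y]|=o(n^3)$.

*Proof.* Take $H_n'$ with its cover and its uniform measure $\mu^0$. By Theorem 1.5, its density tends to $g(\alpha)$. Choose positive $\varepsilon_n\to0$ so slowly that the objective of Lemma 2.5 is initially at least $-\varepsilon_n^2$.

Apply that lemma with $\varepsilon=\varepsilon_n$. By Theorem 1.5, the maximizer satisfies $\|\mu-\mu^0\|_1\le\varepsilon_n$, its density tends to $g(\alpha)$, and its cost tends to $\alpha$. Along a subsequence the slopes converge to some $\kappa\in K(\alpha)$. So Theorem 3.1 applies.

In both of its outcomes, (3) shows that a set of measure $\alpha/W+o(1)$ has degrees $1-o(1)$, and that all degrees are at least $1-M-o(1)$. These bounds already account for the mean degree, since
$$\alpha/W+(1-\alpha/W)(1-M)=g(\alpha).$$
Hence the degree distribution converges to the law with mass $\alpha/W$ at $1$ and the remaining mass at $1-M$. The same is then true for $H_n$.

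Let $X$ consist of the $(\alpha/W+o(1))n$ vertices of degree $1-o(1)$. For almost every $v\in Y$, the link $L(v)$ contains almost all pairs meeting $X$. Its part in $Y^2$ therefore has measure $(1-\alpha/W)^2-M+o(1)$. The limit is $\frac29(1-\alpha)^2$ if $W=1$, and $0$ if $W=1/2$. $\square$

*Proof of Theorem 1.4.* The lower bounds were given in Section 1.2. Suppose that one of the upper bounds fails along a sequence with $t/n\to\alpha<\alpha_2$. By Theorem 1.2, $\alpha>0$.

In the Turán problem, let $H$ be the counterexample. In the coloring problem, let $H$ contain exactly one edge of each color. In both cases Lemma 5.2 applies to $H$.

**Case 1: Lemma 5.2(i) holds.** We reduce to small $t$, as in the last step of [DHHL]. Choose $X'\subseteq X$ of size $\min\{|X|,t\}$. Put $t'=t-|X'|=o(n)$ and $n'=n-|X'|$, so that
$$e_1(n,t)=b(n,|X'|)+e_1(n',t').$$
By Theorem 1.2, outside $X'$ there is a $(t'+1)F_5$ in the Turán problem, and a rainbow $(t'+2)F_5$ in the coloring problem. In the latter case, delete from $H$ the $o(n)$ edges with the colors just used.

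For each $v_1\in X'$ in turn, we add a copy using four unused vertices of $Y$. At every stage at most $4t+o(n)<0.33|Y|$ vertices of $Y$ have been used. Since $H[Y]$ is nearly regular, they meet at most $(0.99+o(1))|H[Y]|$ of its edges.

There are thus $\Omega(n^4)$ choices of distinct unused $v_2,\dots,v_5\in Y$ with $v_3v_4v_5\in H$. Only $o(n^4)$ of them fail to have $v_2v_3,v_2v_4\in L(v_1)$. So the process succeeds and produces the forbidden tiling.

**Case 2: Lemma 5.2(ii) holds.** Put $\gamma=10^{-3}$, and define two sets of exceptional vertices.

- $S$ consists of the vertices of $Y$ lying in at least $\gamma n^2/2$ edges of $H[Y]$.
- $B$ consists of the vertices of $Y\setminus S$ lying in at least $\gamma n^2$ non-edges that have exactly one vertex in $X$.

Both sets have size $o(n)$. Put $Y'=Y\setminus(S\cup B)$ and $r=|X|+|S|=2t+o(n)$. At least $|B|\gamma n^2/2$ non-edges meet $X$, and at most that many edges of $H[Y]$ meet $B$. Hence
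$$|H|\le b(n,r)+|H[Y']|. \tag{15}$$

**Claim 5.3.** Any $m=o(n)$ disjoint triples in $Y'$ can be extended to $\lfloor(r+m)/2\rfloor$ disjoint copies of $F_5$ by adding edges of $H$. This remains true if $o(n)$ edges of $H$ may not be added.

*Proof.* For each $v\in S$, greedily choose a further disjoint edge consisting of $v$ and two vertices of $Y'$. We now have $m+|S|=o(n)$ disjoint triples, each of the form $v_3v_4v_5$ with $v_3,v_4\in Y'$.

Extend each by unused vertices $v_1\in X$ and $v_2\in Y$ with $v_1v_2v_3,\ v_1v_2v_4\in H$. There are at least $|X||Y|-2\gamma n^2-o(n^2)>0$ choices.

Split the remaining vertices of $X$ into pairs $v_1,v_5$, leaving at most one over. For each pair, choose unused $v_2,v_3,v_4\in Y$ with $v_2v_3,v_2v_4\in L(v_1)$ and $v_3v_4\in L(v_5)$. This is possible because both links are almost complete, and at least $(1-5\alpha-o(1))n$ vertices of $Y$ stay unused.

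The number of copies is $m+|S|+\lfloor(|X|-m-|S|)/2\rfloor=\lfloor(r+m)/2\rfloor$. $\square$

In the Turán problem, put $m=2t+2-r$. By Claim 5.3, $m\ge1$ and $H[Y']$ has no matching of size $m$. Theorem 2.7 and (15) give
$$|H|\le b(n,r)+b(n-r,m-1)=b(n,2t+1),$$
a contradiction.

In the coloring problem, put $m=\max\{0,\ 2t+4-r\}$. If $m\ge2$, then by (15) the triples of $Y'$ receive at least
$$b(n,2t+2)+2-b(n,r)=b(n-r,m-2)+2$$
colors. By Theorem 2.7, $Y'$ contains a rainbow matching of size $m$. Such a matching also exists trivially if $m\le1$.

Apply Claim 5.3 to this matching, forbidding the edges of $H$ that have its colors. We obtain a rainbow $(t+2)F_5$, a contradiction. $\square$

## 6 Concluding remarks

In the interior of the first interval, Theorem 1.4 shows that the lower bound in (1) is attained. In the interior of the second, the anti-Ramsey number exceeds that bound by $\binom{n-2t-2}{2}$. This parallels the gap predicted for graph triangles in the third interval of the conjecture in [DHHL].

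The exact values for $t\ge(\alpha_2-o(1))n$ remain open. A natural first question is whether $E_3(n,t)$, with its part sizes optimized, is extremal when $t/n$ tends to a point of $(\alpha_2,1/5)$.
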